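\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\0}{\mathbf 0}

\title[Limiting shapes for a non-abelian sandpile: a short proof]
{A short proof of the limiting shapes for a non-abelian sandpile growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fey and Liu that the splitting
automaton, a growth model with Zhang's toppling rule, has a diamond, a square
or an octagon as its limiting shape, for three intervals of background mass.
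The proof needs no auxiliary cellular automata and no computer. We bound the
growth from outside by comparing the total emitted mass with a plane wave, and
from inside by counting what each site receives. For the square, we also remove
the upper bound on the initial mass.
\end{abstract}

\maketitle

\section{Introduction}

Put mass $n\geq 1$ at the origin of $\Z^d$, and mass $h<1$ everywhere else. In
each time step, every site that holds mass at least 1 `splits': it gives away
all it has, in equal shares, to its $2d$ neighbors. When $h$ is large, this goes
on forever. What does the set of sites that have split look like after a long
time?

This model, the splitting automaton, was introduced by Fey and Liu \cite{FL},
with the toppling rule taken from Zhang's sandpile \cite{zhang}. It is not
abelian, and it is monotone neither in $n$ nor in $h$. Their main theorem
nevertheless identifies three limiting shapes. They prove it by encoding the
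masses in three cellular automata, with 4, 12 and 20 transition rules, finding a
recurrent pattern in each, and checking the rules by interval arithmetic. For
the octagon, they first compute eight steps of the model symbolically, and the
induction rests on a computer run of 65 steps of the cellular automaton. We know
of no other published proof.

In this paper we work with the first time at which a site is unstable, and show
that it stays within a constant of an explicit norm. The main point is that the
total mass emitted by a site satisfies a monotone inequality, even though the
model is not monotone. It can therefore be bounded by a traveling plane wave,
and finding such a wave is a problem in one variable. This shows, for the square
and the octagon at once, that no site splits too early. To show that no site
splits too late, we then need only lower bounds on masses.

Several ingredients come from earlier work. The total emitted mass is the
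`odometer' of Levine and Peres \cite{LP}; in \cite{FL} it is used for $h<0$,
where the model stabilizes. Bounding an odometer by a supersolution is the idea
of the least action principle of Fey, Levine and Peres \cite{FLP}. Bou-Rabee
\cite{BR} uses arrival times and time-dependent odometers to prove a shape
theorem for exploding abelian sandpiles. Determining a shape from the motion of
flat fronts is classical for monotone dynamics \cite{GG,weinberger,willson}.
Finally, most of the mass thresholds below, such as $4-4h$, already occur in
\cite{FL} as endpoints of intervals. We do not rely on any result from these
papers.

Section \ref{definitions} contains the definitions and two elementary lemmas. In
Section \ref{results} we state the theorem and treat the diamond. The square and
the octagon follow in Section \ref{shapes}, and we end with a question in
Section \ref{open}.

\section{Definitions}
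\label{definitions}

Throughout, $n\geq1$ and $0\leq h<1$. We write $\eta_t(\x)$ for the mass at
$\x\in\Z^d$ at time $t$, starting from $\eta_0(\0)=n$ and $\eta_0(\x)=h$ for
$\x\neq\0$. A site is {\em unstable} at time $t$ if $\eta_t(\x)\geq1$. Let
$e_t(\x)$ be $\eta_t(\x)$ if $\x$ is unstable at time $t$, and 0 otherwise. The
{\em splitting automaton} evolves by
\begin{equation}
\label{evolution}
\eta_{t+1}=\eta_t-e_t+Pe_t,\qquad\mbox{where }
Pg(\x)=\frac1{2d}\sum_{\y\sim\x}g(\y).
\end{equation}
Thus, if $\x$ is unstable at time $t$, then at time $t+1$ each of its neighbors
receives a {\em share} $\eta_t(\x)/(2d)\geq 1/(2d)$. All masses are nonnegative,
and $\eta_t$ is invariant under permutations and sign changes of the
coordinates.

The {\em arrival time} $\tau(\x)$ is the first time at which $\x$ is unstable,
or $\infty$ if there is none. Up to and including time $\tau(\x)$, the mass of a
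site $\x\neq\0$ equals $h$ plus all the shares it has received. The set of sites
that have split by time $t$ is
$$
\T_t=\{\x:\tau(\x)<t\}.
$$

Let $\mathbf C=[-\frac12,\frac12]^d$. For $\mathbf S\subset\R^d$, let
$\mathbf S^\epsilon$ consist of the points within distance $\epsilon$ of
$\mathbf S$, and $\mathbf S_\epsilon$ of the points whose $\epsilon$-ball lies
in $\mathbf S$. Following \cite{FL}, we define:

\begin{definition}
The splitting automaton has {\em limiting shape} $\mathbf S$, with {\em scaling
function} $f$, if for every $\epsilon>0$ and all sufficiently large $t$,
$$
\mathbf S_\epsilon\subseteq f(t)(\T_t+\mathbf C)\subseteq\mathbf S^\epsilon.
$$
\end{definition}

\begin{lemma}
\label{norm}
Let $N$ be a norm on $\R^d$ with unit ball $v\mathbf S$, where $v>0$. If
$\tau-N$ is bounded on $\Z^d$, then the limiting shape is $\mathbf S$, with
$f(t)=\frac1{vt}$.
\end{lemma}

\begin{proof}
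The cubes $\x+\mathbf C$ cover $\R^d$, and $N$ varies by a bounded amount on
each. Hence there is a $K$ such that
$(t-K)v\mathbf S\subseteq\T_t+\mathbf C\subseteq(t+K)v\mathbf S$ for all $t>K$.
Divide by $vt$.
\end{proof}

The parity statement in the next lemma is also noted in \cite{FL}.

\begin{lemma}
\label{parity}
If $\x$ is unstable at time $t$, then $t-\|\x\|_1$ is even and nonnegative.
\end{lemma}

\begin{proof}
At time 0 only the origin is unstable. By \eqref{evolution}, a site that is
unstable at time $t+1$ has a neighbor that was unstable at time $t$. Use
induction.
\end{proof}

\section{Main results}
\label{results}

Let $\mathbf D=\{\x\in\R^d:\|\x\|_1\leq1\}$ and $\mathbf Q=[-1,1]^2$. Let
$\mathbf O$ be the octagon whose vertices are $(\pm1,0)$, $(0,\pm1)$ and
$(\pm\frac56,\pm\frac56)$.

\begin{theorem}
\label{main}
The splitting automaton on $\Z^d$ has the following limiting shapes.
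\begin{enumerate}
\item If $1-\frac1{2d}\leq h<1$ and $n\geq1$: the diamond $\mathbf D$, with
$f(t)=\frac1t$.
\item If $d=2$, $7/10\leq h<40/57$ and $n\geq4-4h$: the square $\mathbf Q$, with
$f(t)=\frac2t$.
\item If $d=2$, $5/7\leq h<13/18$ and $n=3$: the octagon $\mathbf O$, with
$f(t)=\frac5{3t}$.
\end{enumerate}
\end{theorem}

This is Theorem 3.1 of \cite{FL}, except that there part 2 has the additional
hypothesis $n\leq16-20h$. Fey and Liu conjecture that for
$h\geq1-\frac3{4d+2}$ and large $n$, the limiting shape is a polygon that does
not depend on $n$ (\cite{FL}, Conjecture 7.3). Part 2 confirms this for $d=2$
and $7/10\leq h<40/57$.

The first part is immediate from an observation made in \cite{FL}, so we prove
it here.

\medskip

\noindent{\it Proof of Theorem \ref{main}, part 1}

Since $h+\frac1{2d}\geq1$, the first share that a site receives makes it
unstable. Hence $\tau(\y)\leq\tau(\x)+1$ whenever $\y\sim\x$, and so
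$\tau(\x)\leq\|\x\|_1$. By Lemma \ref{parity} equality holds, and Lemma
\ref{norm} applies.
\qed

\section{Limiting shapes in the plane}
\label{shapes}

From now on $d=2$, and we write $\x=(x,y)$. For $q=2,3$, let
$$
N_q(\x)=|x|+|y|+\tfrac2q\,\bigl||x|-|y|\bigr|.
$$
Then $N_2(\x)=2\|\x\|_\infty$ is the norm with unit ball $\frac12\mathbf Q$, and
$N_3(\x)=\frac13\max\{|x|+5|y|,5|x|+|y|\}$ is the norm with unit ball
$\frac35\mathbf O$. By Lemma \ref{norm}, it suffices to show that $\tau-N_2$ is
bounded in part 2, and that $\tau-N_3$ is bounded in part 3.

We first prove the two lower bounds together.

\begin{proposition}
\label{outer}
Let $(q,H)$ be $(2,\frac{40}{57})$ or $(3,\frac{13}{18})$, and let $h<H$. For
every $n\geq1$ there is a constant $C$ such that $\tau\geq N_q-C$ on $\Z^2$. If
$q=3$ and $n=3$, then we can take $C=\frac43$.
\end{proposition}

\begin{proof}
Let $u_t=e_0+\cdots+e_t$ and $u_{-1}=0$. Summing \eqref{evolution} gives
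$\eta_t=\eta_0-u_{t-1}+Pu_{t-1}$. Since $e_t\leq\eta_t$, and nonzero values of
$e_t$ are at least 1, we have
\begin{equation}
\label{odometer}
u_t\leq\eta_0+Pu_{t-1},\qquad\mbox{and}\qquad
u_t(\x)=0\mbox{ whenever }u_t(\x)<1.
\end{equation}
We will deduce that for a suitable profile $\phi$ and integer $c\geq3$,
\begin{equation}
\label{wave}
u_t(\x)\leq\phi(\sigma(\x,t)),\qquad\mbox{where }
\sigma(\x,t)=c+\tfrac q2(t-x-y)+x-y,
\end{equation}
for all $t\geq1$ and $\x\in\Z^2$ with $t-x-y$ even.

\smallskip

{\it The profile.} Define the nondecreasing function $\phi$ on $\Z$ by
$$
\begin{array}{ll|cccc}
 & & s\leq0 & s=1 & s=2 & s\geq3\\
\hline
q=2: & 57\,\phi(s) & 0 & 68 & 112 & 40s+32\\
q=3: & 18\,\phi(s) & 0 & 20 & 28 & 20s-20
\end{array}
$$
If $\sigma(\x,t)=s$, then at time $t-1$ the values of $\sigma$ at the four
neighbors of $\x$ are $s\pm1$ and $s-q\pm1$. Accordingly, we put
$$
A(s)=H+\tfrac14\bigl(\phi(s+1)+\phi(s-1)+\phi(s-q+1)+\phi(s-q-1)\bigr),
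$$
and we check that
\begin{equation}
\label{super}
A(s)\leq1\ \mbox{ for }s\leq0,\qquad A(s)\leq\phi(s)\ \mbox{ for }s\geq1.
\end{equation}
For $s<0$, we have $A(s)=H$. If $q=2$, then the values of $57A(s)$ at $s=0,1,2$
are
$$
40+\tfrac{68}4=57,\qquad 40+\tfrac{112}4=68,\qquad
40+\tfrac{152+68+68}4=112.
$$
For $s\geq3$, we use $57\phi(r)\leq40r+32$ for $r\geq0$, and get
$57A(s)\leq40+40(s-1)+32=57\phi(s)$. If $q=3$, then the values of $18A(s)$ at
$s=0,1,2,3$ are
$$
13+\tfrac{20}4=18,\quad 13+\tfrac{28}4=20,\quad 13+\tfrac{40+20}4=28,\quad
13+\tfrac{60+28+20}4=40.
$$
For $s\geq4$, we use $18\phi(r)\leq20r$ for $r\geq0$ in the last two terms, and
get
$$
18A(s)\leq13+5\bigl(s+(s-2)+(s-2)+(s-4)\bigr)=20s-27<18\phi(s).
$$

\smallskip

{\it The shift.} We choose $c$ such that
\begin{equation}
\label{shift}
h+\tfrac n4\leq\phi(c-1),\qquad\mbox{and}\qquad
u_t(\0)\leq\phi(c+\tfrac q2t)\ \mbox{ for }t=2,4,\ldots
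\end{equation}
To see that this is possible, let $p_j$ be the probability that simple random
walk on $\Z^2$ is at its starting point after $j$ steps. Iterating
\eqref{odometer} gives
$$
u_t(\0)\leq\sum_{j=0}^tP^j\eta_0(\0)=n+ht+(n-h)\sum_{j=1}^tp_j.
$$
Since $p_j\to0$ and $h<H$, the sequence $u_t(\0)-Ht$ is bounded above. Since
$\phi(c+\frac q2t)\geq\phi(c)+Ht$, every large $c$ satisfies \eqref{shift}.

If $q=3$ and $n=3$, then $c=3$ suffices. Indeed,
$h+\frac34<\frac32<\phi(2)$. Moreover, $p_j=0$ for odd $j$ and $p_j\leq\frac14$
for $j\geq1$, so for $t=2,4,\ldots$,
$$
u_t(\0)\leq3+\tfrac34t+\tfrac38t\leq\tfrac{20}9+\tfrac53t=\phi(3+\tfrac32t).
$$

\smallskip

{\it The comparison.} We prove \eqref{wave} by induction in $t$. For $t=1$, only
the neighbors of the origin need to be considered. There $u_1\leq h+\frac n4$
and $\sigma\geq c-1$, so \eqref{shift} applies. For $t\geq2$, the origin is
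covered by \eqref{shift}. For $\x\neq\0$ and $s=\sigma(\x,t)$, the induction
hypothesis gives
$$
u_t(\x)\leq h+Pu_{t-1}(\x)<A(s).
$$
If $s\geq1$, then $u_t(\x)\leq\phi(s)$ by \eqref{super}. If $s\leq0$, then
$u_t(\x)<1$, so $u_t(\x)=0$. This proves \eqref{wave}.

If $\tau(\x)$ is finite, it follows from \eqref{wave} and Lemma \ref{parity}
that $\sigma(\x,\tau(\x))\geq1$; at the origin this holds because $c\geq1$. For
$0\leq x\leq y$ we have $\sigma(\x,t)=c+\frac q2(t-N_q(\x))$, and therefore
$\tau(\x)\geq N_q(\x)-\frac2q(c-1)$. By symmetry, this is true for all $\x$.
\end{proof}

It remains to prove that $\tau\leq N_2$ in part 2, and that $\tau\leq N_3$ in
part 3.

\medskip

\noindent{\it Proof of Theorem \ref{main}, part 2}

Call a site {\em heavy} at time $t$ if its mass is at least $4-4h$. Heavy sites
are unstable, and the origin is heavy at time 0. A share is at least $1-h$
exactly when it comes from a heavy site. Any two shares raise mass $h$ to at
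least $h+\frac12\geq4-4h$, because $h\geq7/10$. This has two consequences:
\begin{itemize}
\item[(a)] If $\x$ is heavy at time $t$, then $\tau\leq t+1$ at the neighbors of
$\x$, and hence $\tau\leq t+2$ at the four sites $\x+(\pm1,\pm1)$.
\item[(b)] If $\y$ is not heavy at time $\tau(\y)<\infty$, then by that time it
has received exactly one share, and this share came from a heavy site.
\end{itemize}

Fix $\z\neq\0$, and let $R=\|\z\|_\infty$. Let
$\B_r=\{\x:\|\x-\z\|_\infty\leq r\}$, and let $t_r$ be the first time at which
$\B_r$ contains a heavy site. Then $t_R=0$. We claim that
$$
t_{r-1}\leq t_r+2\qquad\mbox{for }r=R,R-1,\ldots,2.
$$
Let $\x\in\B_r$ be heavy at time $t_r$. Since $r\geq2$, one of the sites
$\x+(\pm1,\pm1)$ lies in $\B_{r-1}$; call it $\y$. By (a) and Lemma
\ref{parity}, either $\tau(\y)=t_r+2$ or $\tau(\y)\leq t_r$. In the first case,
(a) shows that by time $\tau(\y)$, the site $\y$ has received a share from both
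common neighbors of $\x$ and $\y$. In the second case, no neighbor of $\y$ was
heavy before time $\tau(\y)$, because all these neighbors lie in $\B_r$. In both
cases, (b) shows that $\y$ is heavy at time $\tau(\y)$. This proves the claim.

Hence $t_1\leq2(R-1)$, and (a) gives $\tau(\z)\leq t_1+2\leq2R=N_2(\z)$.
\qed

\medskip

For the octagon, we show that each site becomes unstable as early as Proposition
\ref{outer} allows, and again at every second time step after that.

\medskip

\noindent{\it Proof of Theorem \ref{main}, part 3}

We measure mass in sevenths, and write $m_t=7\eta_t$. The background is then at
least 5, and a site is unstable when $m_t\geq7$. For integers $t$ with $t-x-y$
even, define the {\em phase} of $\x$ at time $t$ to be the integer
$s=3+\frac32(t-N_3(\x))$. By symmetry we may take $0\leq x\leq y$, so that
$$
s=3+\tfrac32(t-x-y)-(y-x).
$$
We see that the phase increases by 3 every two time steps, that it is a multiple
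of 3 on the diagonal, and that it can be positive only if $t\geq x+y$. The
phases of the neighbors of $\x$ at time $t-1$ are as follows:
$$
\begin{array}{l|cccc}
 & (x,y-1) & (x-1,y) & (x+1,y) & (x,y+1)\\
\hline
0<x<y & s+1 & s-1 & s-2 & s-4\\
0=x<y & s+1 & s-2 & s-2 & s-4\\
0<x=y & s-1 & s-1 & s-4 & s-4\\
0=x=y & s-4 & s-4 & s-4 & s-4
\end{array}
$$
If $s\leq3$, then Proposition \ref{outer} gives
$\tau(\x)\geq N_3(\x)-\frac43>t-2$, so $\tau(\x)\geq t$ by Lemma \ref{parity}.
Therefore, {\em a site of phase at most 3 still holds its initial mass and all
the shares it has received.}

We prove by induction in $t$ that every site of positive phase is unstable, and
that moreover
\begin{itemize}
\item in phase 2, $m_t\geq8$, and $m_t\geq9$ off the axes;
\item in phase 3, $m_t\geq9$, and $m_t\geq12$ off the diagonals.
\end{itemize}
At $t=0$, only the origin has positive phase, and its mass is 21. At $t=1$, only
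its four neighbors have positive phase. They have phase 2 and mass at least
$5+\frac{21}4>10$. Now let $t\geq2$, and let $\x$ have phase $s\geq1$. We read
off the shares that $\x$ receives from the table, recalling that $x<y$ if $s$ is
1, 2 or 4.

\begin{itemize}
\item ($s=1$) The site $(x,y-1)$ had phase 2, so $m_t(\x)\geq5+\frac84=7$.

\item ($s=2$) If $x>0$, then two neighbors had phases 3 and 1, so
$m_t(\x)\geq5+\frac{9+7}4=9$. If $x=0$, then $y>1$ because $t\geq2$. Thus
$(0,y-1)$, which had phase 3, is off the diagonals, and
$m_t(\x)\geq5+\frac{12}4=8$.

\item ($s=3$) If $x=y$, then $x>0$ because $t\geq2$. Two neighbors had phase 2,
so $m_t(\x)\geq5+\frac{8+8}4=9$. If $x<y$, then three neighbors had positive
phase at time $t-1$, and $(x,y-1)$ also had phase 1 at time $t-3$. That makes
four shares, so $m_t(\x)\geq5+7=12$.

\item ($s\geq5$) All four neighbors had positive phase, so $m_t(\x)\geq7$.

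\item ($s=4$, $x>0$) The site $(x,y-1)$ had phase 5, the site $(x-1,y)$ had
phase 3 and is off the diagonals, and the site $(x+1,y)$ had phase 2 and is off
the axes. So $m_t(\x)\geq\frac{7+12+9}4=7$.

\item ($s=4$, $x=0$) Here we go back two steps. At time $t-2$, the sites
$(0,y)$, $(\pm1,y-1)$ and $(0,y-2)$ had phases 1, 3 and 6. Call their masses
$\alpha$, $\beta$ and $\gamma$. At time $t-1$, the sites $(\pm1,y)$ and
$(0,y-1)$ had phases 2 and 5, and masses at least $5+\frac14(\alpha+\beta)$ and
$\frac14(\alpha+2\beta+\gamma)$. Hence
$$
4m_t(\x)\geq10+\tfrac14(3\alpha+4\beta+\gamma),
$$
and it suffices that $3\alpha+4\beta+\gamma\geq72$. Since $3t=5y+2$, either
$y\geq5$, or $y=2$ and $t=4$. In the first case $\beta\geq12$, so the sum is at
least $21+48+7=76$. In the second case $\alpha$, $\beta$ and $\gamma$ are masses
at time 2. Since $m_1>10$ at the neighbors of the origin, we have
$\alpha\geq7.5$, $\beta\geq10$ and $\gamma\geq10$, so the sum is at least
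$72.5$.
\end{itemize}

This completes the induction. Every site $\x$ has phase 1, 2 or 3 at some time
$t$, and then $\tau(\x)\leq t\leq N_3(\x)$.
\qed

\medskip

{\bf Remark } In part 3 we have found that $N_3-\frac43\leq\tau\leq N_3$.
Together with Lemma \ref{parity}, this determines every arrival time:
$$
\tau(x,y)=|x|+|y|+2\left\lfloor\tfrac13\bigl||x|-|y|\bigr|\right\rfloor.
$$

\section{Open problems}
\label{open}

Does part 3 of Theorem \ref{main} hold for all large $n$? Proposition
\ref{outer} supplies the outer bound for every $n$, so only the inner bound is
missing. Our argument for the square allows sites to split ahead of schedule,
whereas our argument for the octagon needs the value $C=\frac43$ to rule this
out. A positive answer would settle Conjecture 7.3 of \cite{FL} on a second
interval of $h$.

\end{document}
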